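\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def \C{{\mathbb C}}
\def \p{{\mathbb P}}
\def \tX{\tilde{X}}

\begin{document}

\title{A short computation of the dynamical degrees of Voisin's map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $F$ be a cubic form on $\C^6$ and $V\subset \p^5$ its zero locus.
Throughout, $F$ is {\it general}, that is, taken from a suitable non-empty
Zariski open set. In particular $V$ is smooth, and it contains no plane,
since planes depend on 9 parameters and each imposes 10 conditions on $F$.
The lines on $V$ form a smooth connected fourfold $X\subset G(1,5)$
(see \cite{BD}). Write $U$ for the tautological subbundle of rank two, and
put $H=c_1(U^*)$ and $\Delta=c_2(U^*)$ in the rational cohomology of $X$.

Voisin \cite{V} introduced a rational map $f:X\dashrightarrow X$. A general
line $l\subset V$ lies in exactly one plane which cuts out on $V$ a cycle
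of the form $2l+l'$, and one sets $f(l)=l'$. A rational map acts on
cohomology through the class of its graph, and the {\it dynamical degrees}
of $f$ (see \cite{RS}, \cite{DS}) are the numbers
$$\lambda_k(f)=\limsup_{n\to\infty}
\left((f^n)^*H^k\cdot H^{4-k}\right)^{1/n}.$$
One calls $f$ {\it algebraically stable} when $(f^n)^*=(f^*)^n$ for all
$n\geq 1$, and {\it cohomologically hyperbolic} when the largest of the
$\lambda_k(f)$ occurs for just one $k$.

Amerik \cite{A} proved that $f$ has both properties, determined the action
of $f^*$ on $H$, $H^2$, $\Delta$ and $H^3$, and found the dynamical degrees
7, 31, 28, 16. Her proof is built on the indeterminacy surface $S$ of $f$.
Stability comes from a case analysis of the possible extra components of a
composition of graphs. This analysis uses the action of $f$ on the
symplectic form, and the facts that $S$ is smooth, not lagrangian and not
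covered by rational curves. The inverse images are computed on the blow-up
of $S$, from the Chern classes of its ideal sheaf, Schubert calculus and a
family of invariant plane cubics; the value $\deg f=16$ is taken from
\cite{V}. Later, Shen and Vial \cite{SV} studied the class of the graph of
$f$, and Chern class computations of $\deg f$ were given in
\cite[\S 6.4]{H} and \cite{B}.

The aim of this note is to prove Amerik's theorem in full without using
$S$, the symplectic form or any Hodge theory. There are two steps. A count
of constants shows that the natural resolution of $f$ is a finite morphism,
which gives stability. All the numbers, including $\deg f$, are then
obtained by factoring one Chern polynomial in two ways and pushing the
result down to $X$.

Several ingredients are borrowed. The resolution by pairs (line, tangent
plane) is the one in \cite{A}; see also \cite[Lemma 4.1]{GK} and
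\cite[Remark 2.2.19]{H}. The second sequence in (\ref{seq}) below is
Proposition 7 of \cite{A}, where the approach is credited to Kuznetsov.
Finiteness is asserted in the remark after Theorem 3 of \cite{A}, with the
outline of a different argument, whose last step is a residue calculation
suggested by Voisin and not carried out there. That finiteness implies
stability is noted in the same remark and proved in general by Roeder
\cite{R}. The description of the fibers of $f$ by conics of rank one is
also well known (\cite{H}, \cite{B}). All of this is proved below. What
seems to be new is the count in Lemma 2, and the use of Lemma 4 and of the
cubic relation in Proposition 5 in place of the geometry of $S$.

\bigskip

{\bf 1. Finiteness and algebraic stability}

\bigskip

Consider the 11-dimensional variety of flags $l\subset\Pi$, where $l$ is a
line and $\Pi$ a plane in $\p^5$. It carries tautological bundles
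$U\subset P$ of ranks two and three. The fiber of the line bundle
$L=(P/U)^*\subset P^*$ is spanned by an equation of $l$ in $\Pi$. Define
$\tX$ as the zero scheme of the section of $S^3P^*/(L^2\otimes P^*)$ induced
by $F$. Its points are the flags for which $F|_\Pi$ vanishes doubly along
$l$.

\medskip

{\bf Lemma 1:} {\it The scheme $\tX$ is a smooth irreducible fourfold, and
the projection $\pi:\tX\to X$, $(l,\Pi)\mapsto l$, is birational.}

\medskip

{\it Proof:} The bundle $S^3P^*/(L^2\otimes P^*)$ has rank 7 and is generated
by the cubic forms on $\C^6$. By Bertini's theorem, $\tX$ is empty or smooth
of pure dimension 4. The same bundle has quotient $S^3U^*$, with kernel
$L\otimes S^2U^*$. The induced section of $S^3U^*$ cuts out the flags with
$l\in X$. These form the $\p^3$-bundle $r:\p(Q)\to X$ of one-dimensional
subspaces in $Q=\C^6/U$, on which $L={\cal O}(1)$. Therefore
\begin{equation}\label{zero}
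\tX\subset \p(Q)\ \mbox{ is the zero scheme of a section of }\
L\otimes S^2U^*.
\end{equation}
So each fiber of $\pi$ is given by three linear equations in $\p^3$, and is
a non-empty linear space. Since $X$ is connected, $\tX$ is connected, hence
irreducible. For dimension reasons, the general fiber of $\pi$ is a single
point. \hfill$\Box$

\medskip

On $\tX$, the restriction of $F$ to $P$ is a section of $L^2\otimes P^*$. It
has no zeros, because $V$ contains no plane. It thus embeds $L^{-2}$ into
$P^*$ as a subbundle, whose fiber is spanned by an equation of the residual
line $l'$. We obtain a morphism $g:\tX\to X$, $(l,\Pi)\mapsto l'$, with
$f=g\pi^{-1}$, and two exact sequences
\begin{equation}\label{seq}
0\to L\to P^*\to \pi^*U^*\to 0,\qquad
0\to L^{-2}\to P^*\to g^*U^*\to 0.
\end{equation}

\medskip

{\bf Lemma 2:} {\it For general $F$, the morphism $g$ is finite.}

\medskip

{\it Proof:} Let $F$ range over the open set of cubic forms considered so
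far. Call a pair $(l',F)$ with $l'\subset V$ {\it bad} if
$\dim g^{-1}(l')>0$. Bad pairs form a constructible set. As the space of
cubic forms has dimension 56, it suffices to bound the dimension of this set
by 55.

Fix $l'$, and choose coordinates $x=(x_0,x_1)$, $y=(y_0,\dots,y_3)$ such that
$l'=\{y=0\}$. A cubic form vanishing on $l'$ can be written as
$$F=a(x,y)+b(x,y)+c(y),$$
where $a,b,c$ have degrees $1,2,3$ in $y$ and depend on 12, 20, 20
coefficients respectively. The planes through $l'$ are the planes
$\{(x:sy)\}$ with $y\in\p^3$. On such a plane $F=s\,q_y$, where
$$q_y(x,s)=a(x,y)+s\,b(x,y)+s^2c(y).$$
Hence $(l,\Pi)\mapsto\Pi$ maps $g^{-1}(l')$ bijectively onto
$$Z=\{y\in\p^3:\ q_y \mbox{ is the square of a linear form}\}.$$
By (\ref{seq}), this map pulls ${\cal O}_{\p^3}(1)$ back to
$(P/g^*U)^*=L^{-2}$. So every curve in $Z$ has even degree. In particular,
{\it $Z$ contains no line}.

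Now fix $a$ as well. Smoothness of $V$ along $l'$ says that the binary
quadratic forms $a(\cdot,y)$ have no common zero. They therefore span at
least a pencil, and a general one has distinct roots. Consequently
$N=\{y\in\p^3: a(\cdot,y)=0\}$ is a point or a line, and
$$T=\{y\in\p^3:\ a(\cdot,y)\mbox{ is a non-zero square}\}$$
has dimension at most two. Note that $Z\subset T\cup N$. At a point
$y\in T$, with $a(\cdot,y)=u^2$, the form $q_y$ is a square exactly when
$(b(\cdot,y),c(y))\in\C^3$ lies on the curve $\{(2vu,v^2): v\in\C\}$. This
is a condition of codimension two.

Let $\Omega\subset T^5$ be the open set of 5-tuples which impose independent
conditions on the quadrics of $\p^3$, and hence also on the cubics. Put
$$J=\{(\omega,b,c)\in\Omega\times\C^{40}:\ q_y
\mbox{ is a square at all five points $y$ of $\omega$}\}.$$
For each $\omega\in\Omega$, evaluation of $(b,c)$ at the five points is a
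linear surjection $\C^{40}\to(\C^3)^5$. So the fibers of $J$ over $\Omega$
have dimension $40-10$, and $\dim J\leq 10+30=40$.

Suppose that $(l',F)$ is bad. Then $Z$ contains an irreducible curve $C$.
It is not a line, so all but finitely many of its points lie in $T$.
Moreover, quadratic forms restrict on $C$ to a vector space of dimension at
least five: three linear forms independent on $C$ map it to an irreducible
plane curve other than a line, and such a curve lies on at most one conic.
Thus a general 5-tuple of points of $C$ belongs to $\Omega$, and the fiber of
$J$ over $(b,c)$ has dimension at least five.

The bad $(b,c)$ therefore form a set of dimension at most $40-5=35$. Letting
$a$ and $l'$ vary, we get the bound $35+12+8=55$. \hfill$\Box$

\medskip

{\bf Theorem 3} (Amerik){\bf :} {\it For every $n\geq 1$, the equality
$(f^n)^*=(f^*)^n$ holds on the whole cohomology of $X$.}

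\medskip

{\it Proof:} Being a finite morphism of smooth fourfolds, $g$ is surjective
and flat. Let $h:X\dashrightarrow X$ be a rational map, regular on a dense
open set $X_0$, and let $\Gamma_h\subset X\times X$ be its graph. The scheme
$W=(g\times {\rm id})^{-1}(\Gamma_h)\subset \tX\times X$ is flat over
$\Gamma_h$. So each of its components dominates $\Gamma_h$, and thus meets
$g^{-1}(X_0)\times X$. In this open set, $W$ is the graph of the morphism
$hg$. It follows that $W$ is irreducible and generically reduced, and that
$\pi\times{\rm id}$ maps it birationally onto $\Gamma_{hf}$. Hence
$$[\Gamma_{hf}]=(\pi\times{\rm id})_*(g\times{\rm id})^*[\Gamma_h].$$
By the K\"unneth formula, this says that $(hf)^*=\pi_*g^*h^*$. Taking
$h={\rm id}$ gives $f^*=\pi_*g^*$. Taking $h=f^{n-1}$ then gives
$(f^n)^*=f^*(f^{n-1})^*$, and we conclude by induction. \hfill$\Box$

\medskip

{\bf Remark:} In Lemma 2 it is not enough to assume that $V$ is smooth and
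contains no plane. Take $F=y_0x_0^2+2y_1x_0x_1+y_2x_1^2+c(y)$ with $c$
general. This is a general cubic with a symplectic involution, and it has
both properties \cite{M}. Nevertheless $Z$ contains the curve
$y_0y_2-y_1^2=c(y)=0$.

\bigskip

{\bf 2. Some Chern classes on $\tX$}

\bigskip

Set $t=c_1(L)$. We keep the letters $H,\Delta$ for $\pi^*H,\pi^*\Delta$, and
write $H',\Delta'$ for $g^*H,g^*\Delta$. Two standard facts will be used
(\cite{F}, \S\S 3.1, 3.2 and 14.1). On a smooth variety, the zero scheme of a
section of a vector bundle represents the top Chern class if it has the
expected codimension. And for the $\p^3$-bundle $r:\p(Q)\to X$, the class
$r_*t^{3+j}$ is the part of degree $j$ of $c(Q)^{-1}$.

\medskip

{\bf Lemma 4:} $\ \pi_*t=2H,\quad \pi_*t^2=5\Delta-H^2,\quad
\pi_*t^3=3H\Delta-2H^3.$

\medskip

{\it Proof:} By (\ref{zero}), the class of $\tX$ in $\p(Q)$ is
$\sum_i c_i(S^2U^*)\,t^{3-i}$. Since $c(Q)^{-1}=c(U)$, we get
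$\pi_*t^k=\sum_i c_i(S^2U^*)\,c_{k-i}(U)$. If $\alpha,\beta$ are the Chern
roots of $U^*$, those of $S^2U^*$ are $2\alpha$, $2\beta$, $\alpha+\beta$.
So $\pi_*t^k$ is the part of degree $k$ of
\begin{align*}
c(S^2U^*)\,c(U)&=(1+2H+4\Delta)(1+H)(1-H+\Delta)\\
&=1+2H+(5\Delta-H^2)+(3H\Delta-2H^3)+\cdots.\tag*{$\Box$}
\end{align*}

\medskip

{\bf Proposition 5:} {\it On $\tX$ one has
$$H'=H+3t,\qquad \Delta'=\Delta+3tH+6t^2,\qquad t\,(\Delta+2\Delta')=0,$$
and on $X$ one has $12H\Delta=5H^3$.}

\medskip

{\it Proof:} The two sequences (\ref{seq}) give
$$(1+t)(1+H+\Delta)=c(P^*)=(1-2t)(1+H'+\Delta').$$
In degrees one, two and three this reads
$$H+t=H'-2t,\qquad \Delta+tH=\Delta'-2tH',\qquad t\Delta=-2t\Delta',$$
and the three relations on $\tX$ follow. Substituting the second into the
third gives $t\Delta+2t^2H+4t^3=0$. By Lemma 4, the direct image of this is
\begin{equation*}
0=2H\Delta+2H(5\Delta-H^2)+4(3H\Delta-2H^3)=24H\Delta-10H^3.\tag*{$\Box$}
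\end{equation*}

\bigskip

{\bf 3. Inverse images and dynamical degrees}

\bigskip

The main result, Theorem 8 of \cite{A}, now follows by substitution.

\medskip

{\bf Theorem 6} (Amerik){\bf :} {\it For a general cubic $V$,
$$f^*H=7H,\quad f^*H^2=4H^2+45\Delta,\quad f^*\Delta=31\Delta,\quad
f^*H^3=28H^3,$$
and $\deg f=16$. The dynamical degrees $\lambda_1(f),\dots,\lambda_4(f)$
equal $7,31,28,16$, so that $f$ is cohomologically hyperbolic.}

\medskip

{\it Proof:} Since $f^*=\pi_*g^*$, Proposition 5, Lemma 4 and the projection
formula give
\begin{align*}
f^*H&=\pi_*(H+3t)=7H,\\
f^*H^2&=\pi_*(H+3t)^2=H^2+12H^2+9(5\Delta-H^2)=4H^2+45\Delta,\\
f^*\Delta&=\pi_*(\Delta+3tH+6t^2)=\Delta+6H^2+6(5\Delta-H^2)=31\Delta,\\
f^*H^3&=\pi_*(H+3t)^3\\
&=H^3+18H^3+27H(5\Delta-H^2)+27(3H\Delta-2H^3)\\
&=216H\Delta-62H^3=28H^3.
\end{align*}
To find the degree, observe that $\Delta'-\Delta$ is a multiple of $t$. The
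cubic relation of Proposition 5 therefore implies
$$0=(\Delta'-\Delta)(\Delta+2\Delta')=2\Delta'^2-\Delta\Delta'-\Delta^2.$$
Applying $\pi_*$, we get
$2\deg(f)\,\Delta^2=\Delta\cdot f^*\Delta+\Delta^2=32\Delta^2$. The class
$\Delta$ is that of the lines lying in a hyperplane, so $\Delta^2$ is the
number of lines on a smooth cubic surface, namely 27. It is not zero, and so
$\deg f=16$.

By Theorem 3, $(f^n)^*$ multiplies $H$, $H^3$ and $H^4$ by $7^n$, $28^n$ and
$16^n$ respectively, while induction on $n$ gives
$(f^n)^*H^2=4^nH^2+\frac53(31^n-4^n)\Delta$. Using $12H\Delta=5H^3$ once
more, we find
$$(f^n)^*H^2\cdot H^2=\frac{25\cdot 31^n+11\cdot 4^n}{36}\,H^4.$$
As $H$ is ample, $H^4>0$. Taking $n$th roots yields $\lambda_1=7$,
$\lambda_2=31$, $\lambda_3=28$ and $\lambda_4=16$. Since $\lambda_0=1$, the
degree $\lambda_2$ is strictly the largest. \hfill$\Box$

\end{document}
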